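\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Tree}{\mathfrak{T}}
\newcommand{\prd}{\mathfrak{p}}
\newcommand{\scc}{\mathfrak{s}}
\newcommand{\Ch}{\mathfrak{C}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\chr}{\mathbf{1}}
\newcommand{\sloc}{\mathrm{sloc}}
\newcommand{\wh}{\widehat}

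\title[Sharp multiplier theorems on flow trees]{Sharp Calder\'on--Zygmund decomposition\\ and spectral multipliers on flow trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on every flow tree, a spectral multiplier of the flow Laplacian is of weak type $(1,1)$ as soon as it satisfies a scale-invariant Sobolev condition of order greater than $1/2$. The previous threshold was $3/2$, even for the $L^p$ bounds on homogeneous trees. The value $1/2$ is optimal on each flow tree, and on branching homogeneous trees the condition of any order less than $1/2$ is necessary. For Hardy-space bounds the threshold depends on the tree: we compute it, and show that it takes every value in $[1/2,3/2]$. The proofs rest on a reflection formula for the functional calculus, and on a vector-valued form of the nondoubling Calder\'on--Zygmund decomposition of Conde Alonso, Martini and Vallarino, which we obtain with disjoint stopping sets and optimal constants.
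\end{abstract}

\maketitle

\section{Introduction}

A weak-type $(1,1)$ estimate for a singular integral usually comes from two decompositions. The function is split into a good and a bad part, and the operator is split into single-scale pieces whose kernels are estimated in $L^1$. As a result, the smoothness that a multiplier needs in order to have an integrable kernel ends up among the hypotheses of the weak-type theorem. In Euclidean space this gives the optimal order of smoothness. In spaces of exponential growth there is no reason why it should.

Flow trees are a model case. Hebisch and Steger \cite{HS} proved a Mihlin--H\"ormander theorem of order $s>3/2$ for the flow Laplacian on homogeneous trees, whereas $s>1/2$ suffices on $\ZZ$. Martini, Santagati, Tabacco and Vallarino \cite{MSTV} extended the $L^p$ bounds to all flow trees and the endpoint bounds to locally doubling ones. They showed that $3/2$ is optimal for $L^1$ and Hardy-space bounds on homogeneous trees. They also asked \cite[Section 1.3]{MSTV} whether less smoothness suffices for weak-type or $L^p$ bounds, what the threshold is on a given tree, and whether it can lie strictly between $1/2$ and $3/2$. Recently Conde Alonso, Martini and Vallarino \cite{CMV} built a Calder\'on--Zygmund theory with no doubling hypothesis, and obtained the endpoint bounds on all flow trees, again for $s>3/2$.

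We sharpen both the decomposition theorem and the multiplier theorem of \cite{CMV}, and thereby answer these questions for Mihlin--H\"ormander multipliers.

\subsection*{A Calder\'on--Zygmund decomposition with optimal constants}
Following \cite{CMV}, a \emph{CZ space} is a measure space $(X,\mathcal{E},m)$ with a family $\Adm$ of \emph{admissible} sets of finite positive measure, subject to three conditions. Each $Q\in\Adm$ is partitioned by an at most countable family $\Ch(Q)\subseteq\Adm$ of \emph{children}. The family $\Ch^*(Q)$ of descendants of $Q$, including $Q$, generates the measurable subsets of $Q$ modulo null sets. Finally, $X$ is an increasing union of a sequence of admissible sets. We allow a set to occur in $\Adm$ with several labels, each with its own children. We write $\langle f\rangle_Q$ for the mean of $f$ on $Q$ and $\chr_Q$ for the characteristic function of $Q$.

\begin{lthm}\label{thm:CZ}
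Let $(X,\mathcal{E},m,\Adm)$ be a CZ space, $(Y,|\cdot|)$ a Banach space, $f\in L^1(X;Y)$ and $\lambda>0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Suppose that $f$ vanishes off $Q_0\in\Adm$ and that $\langle|f|\rangle_{Q_0}\le\lambda$. Then there are pairwise disjoint sets $Q_j\in\Ch(\wh Q_j)$, with $\wh Q_j\in\Ch^*(Q_0)$, and functions $a_j$ vanishing off $Q_j$, such that
\[
f=g+\sum_j b_j,\qquad b_j=a_j-\Big(\int a_j\,dm\Big)\frac{\chr_{\wh Q_j}}{m(\wh Q_j)},
\]
where $\sum_j\|a_j\|_1\le2\|f\|_1$ and
\begin{equation}\label{eq:CZ}
\|g\|_\infty\le\lambda,\quad \|g\|_1\le\|f\|_1,\quad \sum_j m(Q_j)\le\frac{\|f\|_1}{\lambda},\quad \sum_j\|b_j\|_1\le2\|f\|_1 .
\end{equation}
None of the constants in \eqref{eq:CZ} can be lowered.
\item If we only assume $\lambda>\|f\|_1/m(X)$, then for each $\epsilon>0$ there is such a decomposition with $\wh Q_j\in\Adm$, with the $Q_j$ not necessarily disjoint, and with an extra factor $1+\epsilon$ in the bound for $\sum_j m(Q_j)$.
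\end{enumerate}
\end{lthm}

Throughout, $A\lesssim B$ means $A\le CB$ for a finite constant $C$, and $A\simeq B$ means $A\lesssim B\lesssim A$. Subscripts record parameters on which $C$ depends.

The decomposition of \cite{CMV} is obtained by iterating a construction going back to \cite{LSMP} at infinitely many heights. Its stopping sets may overlap, and the constants $1,1,1,2$ of \eqref{eq:CZ} appear there as $C,4,2,4$. We use a single stopping time whose height is lowered along the way. As in F.~Riesz's rising sun lemma, a majorant of the good part then equals $\lambda$ on the stopping sets. The same saturation and domination occur in the Br\'ezis--Strauss decomposition of \cite{BHV}, and our rule for the heights resembles the max-plus decomposition of \cite{EM}. Theorem \ref{thm:CZ} contains a form of Gundy's decomposition \cite{Gu}. A Gundy decomposition with the same numerical constants is stated in \cite{HZ} for nonnegative functions; our construction is different and does not rely on it.

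\subsection*{Weak-type estimates on flow trees}
A \emph{flow tree} $(\Tree,\mu)$ is a locally finite tree with a distinguished end and a weight $\mu>0$ satisfying $\mu(x)=\sum_{y\in\scc(x)}\mu(y)$. Here $\prd(x)$ is the neighbour of $x$ in the direction of the end, and $\scc(x)$ is the set of the other neighbours. The \emph{flow Laplacian} is
\[
\opL=I-\tfrac12(\Sigma+\Sigma^*),\qquad \Sigma f=f\circ\prd .
\]
It is self-adjoint on $L^2(\Tree)=L^2(\Tree,\mu)$, with spectrum $[0,2]$. In the homogeneous tree $\TT_q$ each vertex has $q$ successors of equal mass. Fix $\chi\in C_c^\infty(3/4,5/4)$ with $0\le\chi\le1$ and $\chi(1)=1$; implicit constants may depend on $\chi$. For $s\ge0$ and a Borel function $F:\RR\to\CC$, set
\begin{align*}
\|F\|_{(s)}&=\sup_{0<t\le1}\|F(t\,\cdot)\chi\|_{L^2_s}+\sup_{0<t\le1}\|F(2-t\,\cdot)\chi\|_{L^2_s},\\
\|F\|_{s,\sloc}&=\sup_{0<t\le2}\|F(t\,\cdot)\chi\|_{L^2_s},
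\end{align*}
where $L^2_s$ is the Sobolev space of order $s$ on $\RR$.

\begin{lthm}\label{thm:weak}
Let $s>1/2$. On every flow tree,
\begin{equation}\label{eq:weak}
\|F(\opL)\|_{L^1\to L^{1,\infty}}\lesssim_s\|F\|_{(s)},
\end{equation}
and $\|F(\opL)\|_{L^p\to L^p}\lesssim_{s,p}\|F\|_{(s)}$ for all $p\in(1,\infty)$. The constants do not depend on the tree.
\end{lthm}

For instance, the Bochner--Riesz means $(1-\opL/R)_+^\delta$ are of weak type $(1,1)$, uniformly in $R>0$, for all $\delta>0$. The earlier theorems give this for $\delta>1$. The hypothesis of Theorem \ref{thm:weak} is sharp, and on homogeneous trees it is close to a characterization.

\begin{lthm}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item On every flow tree, \eqref{eq:weak} is false for $s\le1/2$. For $s<1/2$ it remains false if $\|F\|_\infty$ is added to the right-hand side.
\item On $\TT_q$ with $q\ge2$, every bounded Borel function $F$ satisfies
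\[
\|F\|_{(s)}\lesssim_s\|F(\opL)\|_{L^1\to L^{1,\infty}}\qquad\text{for all }s<1/2 .
\]
\item There is a continuous function $F$ with $\|F\|_{(1/2)}<\infty$ such that $F(\opL)$ is not of weak type $(1,1)$ on any $\TT_q$ with $q\ge2$.
\end{enumerate}
\end{lthm}

The proof of Theorem \ref{thm:weak} cannot rest on $L^1$ kernel bounds alone, since these do cost $3/2$ derivatives. Instead we write $F(\opL)$ as a convolution on $\ZZ$ followed by a fixed $\ell^2$-valued martingale transform (Proposition \ref{prp:W}). This is the method of images, combined with a splitting of the Laplacian into half-line operators of the kind familiar for radial trees \cite{NS}. Theorem \ref{thm:CZ} is then used twice: on the trapezoids of \cite{HS,LSTV,CMV}, and on single horocycles with values in $\ell^2$. The idea of setting aside a bounded range of scales for each bad function, and treating it by $L^2$ methods, comes from the work of Fefferman, Christ and Seeger \cite{Fe,Ch,Se}.

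\subsection*{The Hardy-space threshold}
Let $H^1(\Tree)$ be the atomic Hardy space of \cite{CMV}, recalled in Section \ref{sec:Hardy}. At this endpoint the geometry of the tree matters. For $y\in\Tree$ and integers $h,L\ge1$, let
\[
\beta(y,h,L)=\sum_{i=0}^{L-1}\Big(1-\frac{\mu(\prd^{ih}(y))}{\mu(\prd^{(i+1)h}(y))}\Big),
\]
and define
\[
\vartheta(\Tree)=\inf\Big\{\gamma\ge0:\ \sup_{y,h,L}L^{-\gamma}\beta(y,h,L)<\infty\Big\}\in[0,1].
\]
This is an Assouad-type dimension of the set of levels at which the flow branches.

\begin{lthm}\label{thm:Hardy}
Let $(\Tree,\mu)$ be a flow tree and $s>1/2$. The estimate
\begin{equation}\label{eq:Hardy}
\|F(\opL)\|_{H^1\to L^1}\lesssim_{s,\Tree}\|F\|_{s,\sloc}
\end{equation}
holds if $s>1/2+\vartheta(\Tree)$ and fails if $s<1/2+\vartheta(\Tree)$. Every number in $[0,1]$ equals $\vartheta(\Tree)$ for some flow tree.
\end{lthm}

Since $\vartheta(\TT_q)=1$ for $q\ge2$, this contains the threshold $3/2$ of \cite{MSTV,CMV}. We do not decide whether \eqref{eq:Hardy} can hold at the critical index itself.

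\smallskip
Section \ref{sec:CZ} proves Theorem \ref{thm:CZ}. Section \ref{sec:trees} establishes the reflection formula and the kernel identities that follow from it. Theorems \ref{thm:weak} and \ref{thm:sharp} are proved in Section \ref{sec:mult}, and Theorem \ref{thm:Hardy} in Section \ref{sec:Hardy}.

\section{Calder\'on--Zygmund spaces}\label{sec:CZ}

In the next proof, descendants of $Q_0$ belonging to different generations are regarded as different objects, even if they coincide as sets.

\begin{proof}[Proof of Theorem \ref{thm:CZ}]
(a). Write $\alpha_R=\langle|f|\rangle_R$. We declare $Q_0$ \emph{active}, with height $c_{Q_0}=\lambda$. Suppose that $R$ is active, with height $c_R\ge\alpha_R$. The function
\[
\Phi(t)=\sum_{Q\in\Ch(R)}\frac{m(Q)}{m(R)}\max\{\alpha_Q,t\}
\]
is continuous, and $\Phi(0)=\alpha_R\le c_R\le\Phi(c_R)$. Hence there is $c_R'\in[0,c_R]$ with $\Phi(c_R')=c_R$, that is,
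\begin{equation}\label{eq:height}
(c_R-c_R')\,m(R)=\sum_{Q\in\Ch(R)}(\alpha_Q-c_R')_+\,m(Q).
\end{equation}
Give each child $Q$ of $R$ the height $c_Q=c_R'$. Call it \emph{stopping} if $\alpha_Q>c_Q$ and active otherwise, and repeat the construction in the active children.

The stopping sets are pairwise disjoint. For each of them let $\wh Q$ be its parent, let
\[
a_Q=\Big(f-\frac{c_Q}{\alpha_Q}\langle f\rangle_Q\Big)\chr_Q,
\]
and define $b_Q$ as in the statement. Then
\[
\Big|\int a_Q\,dm\Big|\le(\alpha_Q-c_Q)\,m(Q),\qquad \|a_Q\|_1\le(\alpha_Q+c_Q)\,m(Q).
\]
So both $\|a_Q\|_1$ and $\|b_Q\|_1$ are at most $2\int_Q|f|\,dm$, which gives the bounds for their sums.

Let $Z$ be the complement in $Q_0$ of the stopping sets, and let $g=f-\sum_Qb_Q$. By \eqref{eq:height},
\[
|g|\le G:=|f|\chr_Z+\sum_{Q\text{ stopping}}c_Q\chr_Q+\sum_{R\text{ active}}(c_R-c_R')\chr_R ,
\]
and, again by \eqref{eq:height}, $\int G\,dm=\int_Z|f|\,dm+\sum_Q\alpha_Qm(Q)=\|f\|_1$.

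On a stopping set $Q$, the last sum in $G$ telescopes to $\lambda-c_Q$, so $G=\lambda$ there. If $x\in Z$, the descendant $R_n$ of generation $n$ containing $x$ is active for every $n$. The heights $c_{R_n}$ decrease to a limit $c(x)$, and the last sum equals $\lambda-c(x)$. By martingale convergence, $|f(x)|=\lim_n\alpha_{R_n}\le c(x)$ for almost every $x\in Z$. Thus $G\le\lambda$ almost everywhere, and $\lambda\sum_Qm(Q)\le\int G\,dm=\|f\|_1$. This proves \eqref{eq:CZ}.

For optimality, take $X=\{0,1\}$ and $\Adm=\{X,\{0\},\{1\}\}$, the children of $X$ being the singletons. Let $m(\{0\})=1$, $m(\{1\})=t>1$ and $f=t\lambda\chr_{\{0\}}$. In any decomposition of the stated form with $\|g\|_\infty\le\lambda$, the function $b=f-g$ has mean zero and $|b(0)|\ge(t-1)\lambda$. Therefore
\[
\|g\|_1\ge\|f\|_1,\qquad \sum_jm(Q_j)\ge1=\frac{\|f\|_1}{t\lambda},\qquad \|b\|_1\ge2\Big(1-\frac1t\Big)\|f\|_1 .
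\]
Letting $t\to1$ and $t\to\infty$ shows that the last three constants in \eqref{eq:CZ} are optimal. Lowering the first would lower the third, by rescaling $\lambda$.

(b). Take a small $\delta>0$ with $(1-\delta)\lambda>\|f\|_1/m(X)$. Choose admissible sets $P_n\uparrow X$ such that $(1-\delta)\lambda\,m(P_0)\ge\|f\|_1$ and $\|f\chr_{X\setminus P_{n-1}}\|_1\le\delta^24^{-n}\|f\|_1$ for $n\ge1$. Apply (a) to $f\chr_{P_0}$ at height $(1-\delta)\lambda$, and to $f\chr_{P_n\setminus P_{n-1}}$ on $P_n$ at height $\delta2^{-n}\lambda$. Then add the decompositions. The heights add up to $\lambda$, the $L^1$ norms add up to $\|f\|_1$, and the measures of the stopping sets add up to at most $((1-\delta)^{-1}+\delta)\|f\|_1/\lambda$.
\end{proof}

\section{Flow trees}\label{sec:trees}

Fix a flow tree with geodesic distance $d$, and a level function $\ell:\Tree\to\ZZ$ with $\ell(\prd(x))=\ell(x)+1$. It is unique up to an additive constant, which we may change at will. We write $x\le z$ if $z=\prd^j(x)$ for some $j\ge0$.

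\subsection{Admissible trapezoids}
We recall the CZ structure of \cite[Section 4.3]{CMV}. The admissible sets are the singletons and the trapezoids
\[
R_{h',h''}(z)=\{x\le z:\ h'\le d(x,z)<h''\},\qquad h'\ge1,\quad 2\le h''/h'<8 .
\]
Note that $\mu(R_{h',h''}(z))=(h''-h')\mu(z)$. A singleton is its own only child. If $h''\ge4h'$, the children of $R_{h',h''}(z)$ are $R_{h',2h'}(z)$ and $R_{2h',h''}(z)$. If $h''<4h'$ and $h'\ge2$, they are the sets $R_{h'-1,h''-1}(y)$ with $y\in\scc(z)$. The children of $R_{1,2}(z)$ are the sets $\{y\}$, and those of $R_{1,3}(z)$ are the sets $\{y\}$ and $R_{1,2}(y)$, with $y\in\scc(z)$. With these definitions $\Tree$ is a CZ space of infinite measure, exhausted by the trapezoids $R_{n,3n}(\prd^{2n}(o))$ for any $o\in\Tree$.

For $Q=R_{h',h''}(z)$ put $h(Q)=h'$ and $Q^*=R_{0,h'+h''}(z)$. For a singleton put $h(Q)=0$ and $Q^*=Q$. By inspection,
\begin{equation}\label{eq:trap}
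\begin{gathered}
\{x:\ d(x,Q)\le h(Q)\}\subseteq Q^*,\qquad \mu(Q^*)\le3\mu(Q),\\
h(Q)\ge h(\wh Q)-1\quad\text{whenever }Q\in\Ch(\wh Q).
\end{gathered}
\end{equation}

\subsection{A reflection formula}
Let $\Omega$ be the set of sequences $\omega=(\omega_n)_{n\in\ZZ}$ in $\Tree$ with $\ell(\omega_n)=n$ and $\prd(\omega_n)=\omega_{n+1}$. Let $\Omega_y=\{\omega:\omega_{\ell(y)}=y\}$. By the flow condition and Kolmogorov's extension theorem, there is a measure $\nu$ on $\Omega$ with $\nu(\Omega_y)=\mu(y)$ for all $y$. The sets $\Omega_y$ with $\ell(y)=m$ partition $\Omega$ and generate a $\sigma$-algebra $\cF_m$, and $\cF_{m+1}\subseteq\cF_m$. Let $E_m$ be the conditional expectation onto $\cF_m$. The operators $D_m=E_m-E_{m+1}$ are mutually orthogonal projections on $L^2(\Omega)$.

We identify a function $f$ on $\Tree$ with the function $f_n(\omega)=f(\omega_n)$ on $\ZZ\times\Omega$. This preserves distribution functions. It identifies $L^2(\Tree)$ with the subspace of those $V\in\cH:=L^2(\Omega;\ell^2(\ZZ))$ such that $V_n$ is $\cF_n$-measurable for every $n$. Moreover,
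\[
(\Sigma f)_n=f_{n+1},\qquad(\Sigma^*f)_n=E_nf_{n-1}.
\]
We write $u_y=\chr_{\Omega_y}/\mu(y)$, a function on $\Omega$, and $e_y=\chr_{\{y\}}/\mu(y)$, a function on $\Tree$. Convolutions act in the variable $n$, and $(v\otimes u)_n=v(n)u$.

\begin{dfn}
For $V\in\cH$, let
\begin{equation}\label{eq:W}
(WV)_n=E_nV_n-\sum_{m\ge n}D_mV_{2m+2-n}.
\end{equation}
For an even sequence $\kappa$ such that $\wh\kappa(\xi)=\sum_j\kappa(j)e^{ij\xi}$ is bounded, let $T_\kappa=F(\opL)$, where $F(1-\cos\xi)=\wh\kappa(\xi)$.
\end{dfn}

\begin{prp}\label{prp:W}
The operator $W$ maps $\cH$ to $L^2(\Tree)$ with norm at most $2$, and
\begin{equation}\label{eq:factor}
T_\kappa f=W(\kappa*f)\qquad\text{for all }f\in L^2(\Tree).
\end{equation}
In particular, $F(\opL)$ does not change if $F$ is modified on a Lebesgue null set.
\end{prp}
\begin{proof}
The function $(WV)_n$ is $\cF_n$-measurable. The first term of \eqref{eq:W} is a contraction. So is the second, because
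\[
\sum_n\sum_{m\ge n}\|D_mV_{2m+2-n}\|_2^2\le\sum_j\sum_m\|D_mV_j\|_2^2\le\|V\|_\cH^2 .
\]
If $f\in L^2(\Tree)$, then $D_mf_j=0$ for $j>m$, so $Wf=f$.

Since $E_{n+1}=E_n-D_n$ and $E_nD_{n-1}=0$, we have
\begin{align*}
(WV)_{n+1}&=E_nV_{n+1}-\sum_{m\ge n}D_mV_{2m+1-n},\\
E_n(WV)_{n-1}&=E_nV_{n-1}-\sum_{m\ge n}D_mV_{2m+3-n}.
\end{align*}
Adding these identities gives $\opL W=W\Delta$, where $(\Delta V)_n=V_n-\frac12(V_{n+1}+V_{n-1})$. Both $\opL$ and $\Delta$ are bounded and self-adjoint, so $F(\opL)W=WF(\Delta)$ for every bounded Borel function $F$. Finally, $F(\Delta)$ is convolution with $\kappa$.
\end{proof}

The next lemma says that $W$ treats the bad parts of a decomposition as a martingale transform does.

\begin{lem}\label{lem:Wlocal}
Let $V\in\cH$, $y\in\Tree$ and $a\in\ZZ$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $V$ is $\cF_a$-measurable and $V_n=0$ for $|n-a|>N$, then $(WV)_n=0$ for $|n-a|>N$.
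\item If $V$ vanishes off $\Omega_y$ and $\int V\,d\nu=0$, then $WV$ vanishes off $\ZZ\times\Omega_y$.
\item If $V=w\otimes(u_y-u_{\prd(y)})$ with $w\in\ell^1(\ZZ)$, then $\|WV\|_1\le2\|w\|_1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). A nonzero term in the sum in \eqref{eq:W} has $m\ge\max\{a,n\}$ and $2m+2-n\le a+N$. This forces $a-N\le n\le a+N$.

(ii). The function $E_mV$ is zero for $m\ge\ell(y)$, and vanishes off $\Omega_y$ for $m<\ell(y)$.

(iii). Let $M=\ell(y)$. The function $u=u_y-u_{\prd(y)}$ is in the range of $D_M$, and $\|u\|_1\le2$. Hence $(WV)_n=(w(n)-w(2M+2-n))u$ for $n\le M$, and $(WV)_n=0$ for $n>M$.
\end{proof}

\subsection{Kernel identities}\label{ss:kernel}
Fix $y\in\Tree$ and normalize $\ell(y)=0$. For $m\ge0$ write $\mu_m=\mu(\prd^m(y))$ and $u_m=u_{\prd^m(y)}$. For $m\ge1$ let $\Gamma_m=\Omega_{\prd^m(y)}\setminus\Omega_{\prd^{m-1}(y)}$, so that $\nu(\Gamma_m)=\mu_m-\mu_{m-1}$. For a sequence $v$ set
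\[
\nabla_\ZZ v(j)=v(j)-v(j+1),\qquad\partial v(j)=v(j)-v(j+2).
\]
Since $E_mu_0=u_{\max\{m,0\}}$, summation by parts in \eqref{eq:W} gives, for $v\in\ell^2(\ZZ)$,
\[
W(v\otimes u_0)_n=\sum_{m\ge n}\partial v(2m-n)\,u_{\max\{m,0\}} .
\]
In particular, for $m_0\ge\max\{n,1\}$,
\begin{equation}\label{eq:shell}
W(v\otimes u_0)_n=\sum_{m\ge m_0}\frac{\partial v(2m-n)}{\mu_m}\qquad\text{on }\Gamma_{m_0}.
\end{equation}
When $v=\kappa$ is even and $n<0$, the coefficients with $n\le m<0$ add up to $\kappa(n)-\kappa(-n)=0$. Thus
\begin{equation}\label{eq:kernel}
(T_\kappa e_y)_n=\sum_{m\ge\max\{n,0\}}\partial\kappa(2m-n)\,u_m .
\end{equation}
On homogeneous trees this is the Abel transform relation used in \cite{MSTV}.

\begin{lem}\label{lem:L1}
Let $\kappa$ be even and supported in $[-N,N]$, with $N\ge1$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $T_\kappa f$ vanishes at distance greater than $N$ from the support of $f$.
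\item $\|T_\kappa(e_y-e_{\prd(y)})\|_1\lesssim\|\nabla_\ZZ\kappa\|_1+N\|\nabla_\ZZ^2\kappa\|_1$.
\item If $N\le Lh$, then $\|T_\kappa e_y\|_1\lesssim(1+\beta(y,h,L))(\|\kappa\|_1+h\|\nabla_\ZZ\kappa\|_1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). The operator $T_\kappa$ is a polynomial in $\opL$ of degree at most $N$.

(ii). Apply \eqref{eq:kernel} to $y$ and to $\prd(y)$. At level $n$ the difference is
\[
\chr_{\{n\le0\}}\partial\kappa(-n)\,u_0+\sum_{m\ge\max\{n,1\}}\big(\partial\kappa(2m-n)-\partial\kappa(2m-n-1)\big)u_m .
\]
Only $m\le N+1$ contributes, because $2m-n\ge m$. Since $\|u_m\|_1=1$, summing in $n$ and then in $m$ gives the estimate.

(iii). Let $\beta_i=1-\mu_{ih}/\mu_{(i+1)h}$. For $ih<m\le(i+1)h$ we have
\[
\|u_m-u_{ih}\|_1=2(1-\mu_{ih}/\mu_m)\le2\beta_i .
\]
Only $m\le Lh$ contributes to \eqref{eq:kernel}. So replacing each such $u_m$ by $u_{ih}$ produces an error of $L^1$ norm at most $2h\|\partial\kappa\|_1\beta(y,h,L)$. After this replacement, write $u_{ih}=u_0+\sum_{r=1}^i(u_{rh}-u_{(r-1)h})$. At level $n$, the coefficient of $u_0$, or of $u_{rh}-u_{(r-1)h}$, is
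\[
\sum_{m\ge\max\{n,M\}}\partial\kappa(2m-n)=\kappa(M+|n-M|),
\]
with $M=0$ or $M=rh+1$ respectively. Its $\ell^1$ norm in $n$ is at most $2\|\kappa\|_1$. As $\|u_{rh}-u_{(r-1)h}\|_1=2\beta_{r-1}$, the estimate follows.
\end{proof}

\section{Spectral multipliers}\label{sec:mult}

\subsection{Decomposition of the multiplier}
We first separate the two ends of the spectrum, as in \cite{MSTV,CMV}. Fix $\zeta\in C^\infty(\RR)$, real, with $\zeta=1$ on $(-\infty,1/2]$ and $\zeta=0$ on $[3/2,\infty)$. Let $Uf=(-1)^\ell f$. Since $U\opL U=2-\opL$,
\begin{equation}\label{eq:ends}
F(\opL)=F_0(\opL)+UF_2(\opL)U,\qquad F_0=F\zeta,\quad F_2=(F(1-\zeta))(2-\cdot).
\end{equation}
Both $F_0$ and $F_2$ vanish on $[3/2,\infty)$. For $k\in\NN=\{0,1,\dots\}$ let
\[
M_k(F)=\sup_{4^{-k-1}\le t\le4^{-k+1}}\|F(t\,\cdot)\chi\|_{L^2_s}.
\]
A partition of unity gives $M_k(F_0)+M_k(F_2)\lesssim_s\|F\|_{(s)}$, uniformly in $k$.

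Take an even nonnegative $\sigma\in C_c^\infty(-1/2,1/2)$ with integral $1$. Let $\rho=-(\sigma*\sigma)''$, and let $\rho_k(j)=2^{-k}\rho(2^{-k}j)$ for $j\in\ZZ$. The sequence $\rho_k$ is even and supported in $[-2^k,2^k]$. The Fourier transform $\wh\rho(\xi)=\xi^2\wh\sigma(\xi)^2$ on $\RR$ is a nonnegative Schwartz function, positive for $0<|\xi|\le\pi$. By Poisson summation, $\wh{\rho_k}(\xi)=\sum_{i\in\ZZ}\wh\rho(2^k(\xi+2\pi i))$. So the functions $\wh{\rho_k}(2^{-k}\cdot)$ have uniformly bounded derivatives of each order, and are uniformly bounded below on $\{\pi/4\le|\xi|\le\pi\}$. Also $0\le\wh{\rho_k}(\xi)\lesssim\min\{2^k|\xi|,(2^k|\xi|)^{-1}\}+2^{-k}$ for $|\xi|\le\pi$. Hence
\begin{equation}\label{eq:rho}
\sup_\xi\sum_{k\in\NN}|\wh{\rho_k}(\xi)|\lesssim1,\qquad\|\nabla_\ZZ^i\rho_k\|_1\lesssim2^{-ik}\quad(i=0,1,2).
\end{equation}

\begin{lem}\label{lem:dyadic}
Let $s>1/2$. Suppose that $F$ vanishes on $[3/2,\infty)$ and that $\sup_kM_k(F)<\infty$. Then there are even sequences $\kappa_{k,l}$, for $k,l\in\NN$, supported in $[-2^{k+l},2^{k+l}]$, such that
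\begin{equation}\label{eq:kappakl}
2^{(k+l)/2}\|\kappa_{k,l}\|_2\lesssim_s2^{-l(s-1/2)}M_k(F)
\end{equation}
and
\[
F(\opL)=\sum_{k,l\in\NN}T_{k,l},\qquad T_{k,l}:=T_{\rho_k*\kappa_{k,l}},
\]
with unconditional convergence in the strong operator topology of $L^2(\Tree)$.
\end{lem}
\begin{proof}
Let $\eta_0$ be smooth and even, equal to $1$ for $|\xi|\le2\pi/3$ and to $0$ for $|\xi|\ge3\pi/4$. Let $\eta=\eta_0-\eta_0(2\,\cdot)$ and
\[
G_k(\xi)=\frac{F(1-\cos(2^{-k}\xi))\,\eta(\xi)}{\wh{\rho_k}(2^{-k}\xi)}.
\]
Near $[\pi/3,3\pi/4]$, the maps $\xi\mapsto4^k(1-\cos(2^{-k}\xi))$ are diffeomorphisms with bounds uniform in $k$, and they send this interval into $[1/2,3]$. Hence $\|G_k\|_{L^2_s}\lesssim_sM_k(F)$. Let $\kappa_k$ be the sequence with $\wh{\kappa_k}(\xi)=G_k(2^k\xi)$ for $|\xi|\le\pi$. Then
\[
\sum_j(1+2^{-k}|j|)^{2s}|\kappa_k(j)|^2\lesssim_s2^{-k}\|G_k\|_{L^2_s}^2 .
\]
Indeed, for functions supported in a fixed compact subset of $(-\pi,\pi)$, this is Parseval's identity when $s\in\NN$, and the general case follows by interpolation.

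Let $\kappa_{k,0}$ be the restriction of $\kappa_k$ to $|j|\le2^k$. For $l\ge1$ let $\kappa_{k,l}$ be its restriction to $2^{k+l-1}<|j|\le2^{k+l}$. Then \eqref{eq:kappakl} holds, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:l1l2}
\|\kappa_{k,l}\|_1\le2\cdot2^{(k+l)/2}\|\kappa_{k,l}\|_2 .
\end{equation}
By \eqref{eq:rho}, the series $\sum_{k,l}\wh{\rho_k}\,\wh{\kappa_{k,l}}$ converges absolutely and boundedly. Its sum is $F(1-\cos\xi)$ almost everywhere, so the spectral theorem applies.
\end{proof}

\subsection{The weak-type estimate}
In this subsection we fix $l\in\NN$ and a finite set $K\subseteq\NN$, and write
\[
A_l=\sup_k2^{(k+l)/2}\|\kappa_{k,l}\|_2 .
\]
Implicit constants are independent of $l$, of $K$ and of the tree. By \eqref{eq:rho} and \eqref{eq:l1l2},
\begin{equation}\label{eq:L2}
\Big\|\sum_{k\in K'}T_{k,l}\Big\|_{2\to2}\lesssim A_l\qquad\text{for all }K'\subseteq K .
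\end{equation}

The following estimate is the key step. It replaces the $L^1$ bound for $T_{k,l}$, which on homogeneous trees loses a factor $2^l$.

\begin{prp}\label{prp:key}
For all finitely supported functions $f^k$ on $\Tree$, $k\in K$,
\[
\Big\|\sum_{k\in K}T_{k,l}f^k\Big\|_{1,\infty}\lesssim A_l\sum_{k\in K}\|f^k\|_1 .
\]
\end{prp}
\begin{proof}
We may assume that $A_l=1$. Fix $\lambda>0$. For $k\in K$ let $N=2^{k+l}$, and split $f^k=\sum_{a\in N\ZZ}f^{k,a}$, where $f^{k,a}$ is the restriction of $f^k$ to $\{a\le\ell<a+N\}$. We claim that
\begin{equation}\label{eq:three}
T_{k,l}f^{k,a}=W(\rho_k*g^{k,a})+r^{k,a}+z^{k,a},
\end{equation}
where $g^{k,a}_n=0$ for $|n-a|>2N$, and
\begin{equation}\label{eq:threebounds}
\|g^{k,a}\|_\cH^2\le\lambda\|f^{k,a}\|_1,\quad\|r^{k,a}\|_1\lesssim\|f^{k,a}\|_1,\quad\mu\{z^{k,a}\ne0\}\le\frac{7\|f^{k,a}\|_1}{\lambda}.
\end{equation}

Let $V=\kappa_{k,l}*f^{k,a}$, so that $T_{k,l}f^{k,a}=W(\rho_k*V)$ by \eqref{eq:factor}. The function $V$ is $\cF_a$-measurable and takes values in $Y=\ell^2(\{n:|n-a|\le2N\})$. By Minkowski's inequality,
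\[
\|V\|_{L^1(\Omega;Y)}\le\|\kappa_{k,l}\|_2\|f^{k,a}\|_1\le N^{-1/2}\|f^{k,a}\|_1 .
\]
Let $I=\{n:|n-a|\le3N\}$, a set with at most $7N$ elements. By Lemma \ref{lem:Wlocal}(i), $W(\rho_k*V')$ vanishes off $I\times\Omega$ for every $\cF_a$-measurable $V'\in L^2(\Omega;Y)$.

Set $\alpha=N^{1/2}\lambda$. If $\alpha\,\nu(\Omega)\le\|V\|_{L^1(\Omega;Y)}$, then $I\times\Omega$ has measure at most $7\|f^{k,a}\|_1/\lambda$, and we take $g^{k,a}=0$ and $r^{k,a}=0$.

Otherwise, regard $(\Omega,\cF_a,\nu)$ as a CZ space whose admissible sets are the $\Omega_y$ with $\ell(y)\ge a$. The children of $\Omega_y$ are the $\Omega_x$ with $x\in\scc(y)$ if $\ell(y)>a$, and $\Omega_y$ itself if $\ell(y)=a$. Some admissible set contains the support of $V$ and has measure at least $\|V\|_{L^1(\Omega;Y)}/\alpha$. Theorem \ref{thm:CZ}(a) at height $\alpha$ gives $V=g^{k,a}+\sum_jb_j$, a finite sum, with
\[
\|g^{k,a}\|_\cH^2\le\alpha\|V\|_{L^1(\Omega;Y)}\le\lambda\|f^{k,a}\|_1 .
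\]
If $b_j\ne0$, then $Q_j=\Omega_{y_j}$ and $\wh Q_j=\Omega_{\prd(y_j)}$ for some vertex $y_j$. With $w_j=\int a_j\,d\nu\in Y$, write
\[
b_j=b_j'+b_j'',\qquad b_j'=a_j-w_j\otimes u_{y_j},\qquad b_j''=w_j\otimes(u_{y_j}-u_{\prd(y_j)}).
\]
By Lemma \ref{lem:Wlocal}(ii), $z^{k,a}=\sum_jW(\rho_k*b_j')$ vanishes off $I\times\bigcup_j\Omega_{y_j}$. This set has measure at most $7N\|V\|_{L^1(\Omega;Y)}/\alpha\le7\|f^{k,a}\|_1/\lambda$. By Lemma \ref{lem:Wlocal}(iii) and the Cauchy--Schwarz inequality, $r^{k,a}=\sum_jW(\rho_k*b_j'')$ satisfies
\[
\|r^{k,a}\|_1\lesssim\sum_j\|w_j\|_1\lesssim N^{1/2}\sum_j\|w_j\|_2\lesssim N^{1/2}\|V\|_{L^1(\Omega;Y)}\le\|f^{k,a}\|_1 .
\]
This proves the claim.

We now sum \eqref{eq:three} in $k$ and $a$. For fixed $k$ and $n$, at most five of the $g^{k,a}_n$ are nonzero. So Proposition \ref{prp:W}, Plancherel's theorem on $\ZZ$ and \eqref{eq:rho} give
\[
\Big\|W\sum_k\rho_k*\sum_ag^{k,a}\Big\|_2^2\lesssim\sum_k\Big\|\sum_ag^{k,a}\Big\|_\cH^2\le5\lambda\sum_k\|f^k\|_1 .
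\]
Chebyshev's inequality and \eqref{eq:threebounds} now yield
\[
\mu\Big\{\Big|\sum_kT_{k,l}f^k\Big|>\lambda\Big\}\lesssim\frac1\lambda\sum_k\|f^k\|_1 .\qedhere
\]
\end{proof}

Next we show that a bad function on a trapezoid interacts with only $O(l+1)$ values of $k$, up to harmless errors.

\begin{lem}\label{lem:ranges}
Let $\wh Q$ be an admissible trapezoid, $h=h(\wh Q)$ and $Q\in\Ch(\wh Q)$. Let $a$ vanish off $Q$, and let $b=a-(\int a\,d\mu)\chr_{\wh Q}/\mu(\wh Q)$. Set
\[
K^-=\{k\in K:2^{k+l+1}<h\},\quad K^+=\{k\in K:2^k>2^lh\},\quad K^0=K\setminus(K^-\cup K^+),
\]
and $S^\pm=\sum_{k\in K^\pm}T_{k,l}$. Then $\#K^0\le2l+2$, the function $S^-a$ vanishes off $Q^*$, and
\[
\|S^-(b-a)\|_1+\|S^+b\|_1\lesssim A_l\|a\|_1 .
\]
\end{lem}
\begin{proof}
The bound for $\#K^0$ is clear. The sequence $\rho_k*\kappa_{k,l}$ is supported in $[-2^{k+l+1},2^{k+l+1}]$. By Lemma \ref{lem:L1}(i), $S^-$ therefore enlarges supports by at most $h-1\le h(Q)$. So by \eqref{eq:trap}, $S^-a$ vanishes off $Q^*$ and $S^-\chr_{\wh Q}$ vanishes off $\wh Q^*$. By \eqref{eq:L2},
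\[
\|S^-\chr_{\wh Q}\|_1\le\mu(\wh Q^*)^{1/2}\|S^-\chr_{\wh Q}\|_2\lesssim A_l\,\mu(\wh Q),
\]
which is the required bound for $S^-(b-a)$.

By Lemma \ref{lem:L1}(ii), \eqref{eq:rho} and \eqref{eq:l1l2}, for all $y\in\Tree$,
\[
\|T_{k,l}(e_y-e_{\prd(y)})\|_1\lesssim(2^{-k}+2^{k+l}4^{-k})A_l\lesssim2^{l-k}A_l .
\]
Write $\wh Q=R_{h,h''}(z)$. As $b$ has mean zero, $b=\sum_{x\in\wh Q}b(x)\mu(x)(e_x-e_z)$. Each such $x$ lies below $z$ at distance less than $8h$. Hence $\|T_{k,l}b\|_1\lesssim h2^{l-k}A_l\|b\|_1$, and it remains to sum over $k\in K^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By \eqref{eq:ends}, we may assume that $F$ vanishes on $[3/2,\infty)$ and that $\sup_kM_k(F)\le1$. Then $A_l\lesssim_s2^{-l\epsilon}$ with $\epsilon=s-1/2$. Let $T_l=\sum_{k\in K}T_{k,l}$. We first show that, for finitely supported $f$,
\begin{equation}\label{eq:Tl}
\|T_lf\|_{1,\infty}\lesssim(l+1)A_l\|f\|_1 .
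\end{equation}
We may assume $A_l=1$ here. Given $\lambda>0$, choose a trapezoid that contains the support of $f$ and has measure at least $\|f\|_1/\lambda$. Theorem \ref{thm:CZ}(a) gives $f=g+\sum_jb_j$, a finite sum. We discard the indices for which $\wh Q_j$ is a singleton, since $b_j=0$ for them. Let $K_j^0$ and $S_j^\pm$ be given by Lemma \ref{lem:ranges} for $Q_j$ and $\wh Q_j$, and let $f^k=\sum_{j:\,k\in K_j^0}b_j$. Then
\[
T_lf=T_lg+\sum_jS_j^-a_j+\sum_j\big(S_j^-(b_j-a_j)+S_j^+b_j\big)+\sum_{k\in K}T_{k,l}f^k .
\]
The first term satisfies $\|T_lg\|_2^2\lesssim\lambda\|f\|_1$ by \eqref{eq:L2}. The second vanishes off $\bigcup_jQ_j^*$, which has measure at most $3\|f\|_1/\lambda$. The third has $L^1$ norm $\lesssim\|f\|_1$. The last is controlled by Proposition \ref{prp:key}, because $\sum_k\|f^k\|_1\le2(2l+2)\|f\|_1$. This proves \eqref{eq:Tl}.

Now write $\lambda=\sum_l\lambda_l$ with $\lambda_l\simeq_s2^{-l\epsilon/2}\lambda$. For every $L\in\NN$,
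\[
\mu\Big\{\Big|\sum_{l\le L}T_lf\Big|>\lambda\Big\}\le\sum_l\mu\{|T_lf|>\lambda_l\}\lesssim_s\frac{\|f\|_1}{\lambda}\sum_l(l+1)2^{-l\epsilon/2}.
\]
As $L\to\infty$ and $K\uparrow\NN$, the functions $\sum_{l\le L}T_lf$ converge to $F(\opL)f$ in $L^2(\Tree)$, hence pointwise. Fatou's lemma and density give \eqref{eq:weak}. Since $\|F\|_{L^\infty(0,2)}\lesssim_s\|F\|_{(s)}$ and $F(\opL)^*=\overline F(\opL)$, the $L^p$ bounds follow by interpolation and duality.
\end{proof}

\subsection{Sharpness}
In this subsection $F$ is bounded, $\wh\kappa(\xi)=F(1-\cos\xi)$, and $B=\|F(\opL)\|_{L^1\to L^{1,\infty}}$. We first transfer the weak-type bound to $\ZZ$; for $L^p$ bounds, compare \cite{MSTV}.

\begin{lem}\label{lem:transfer}
On every flow tree, $\|\kappa\|_{\ell^{1,\infty}}\le B$ and $\|\wh\kappa\|_\infty\le B$.
\end{lem}
\begin{proof}
Let $\psi$ be a finitely supported sequence, let $v=\kappa*\psi\in\ell^2(\ZZ)$, and let $\ell(y)=0$. For large $M$, $f=\psi(\cdot+M)\otimes u_y$ is a finitely supported function on $\Tree$ with $\|f\|_1=\|\psi\|_1$. By \eqref{eq:factor}, for $n\le M$,
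\[
(T_\kappa f)_{n-M}=v(n)u_y-\sum_{m\ge0}v(2m+2-n+2M)D_mu_y .
\]
For fixed $n$, the last sum tends to $0$ in $L^2(\Omega)$ as $M\to\infty$. Testing the weak-type inequality at height $\tau/\mu(y)$ therefore gives $\tau\,\#\{|v|>\tau\}\le B\|\psi\|_1$ for all $\tau>0$. Taking $\psi=\chr_{\{0\}}$ gives the first bound.

For the second, take $\psi(j)=e^{-ij\xi_0}\chr_{[1,J]}(j)$. The quantity $J^{-1}\|v-\wh\kappa(\xi_0)\psi\|_2^2$ is a Fej\'er mean of $|\wh\kappa-\wh\kappa(\xi_0)|^2$ at $\xi_0$. It tends to $0$ as $J\to\infty$ for almost every $\xi_0$, and so $|\wh\kappa(\xi_0)|\le B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a). For $F\in C_c^\infty(1/4,3/4)$ we have $\|F\|_{(s)}\simeq_s\|F\|_{L^2_s}$, and for $s\le1/2$ this norm does not control $\|F\|_\infty$. So the first assertion follows from Lemma \ref{lem:transfer}.

For the second, fix a nonzero $\phi\in C_c^\infty(1/4,3/4)$ and let $F(x)=\phi(x)e^{itx}$ with $t\ge1$. Then $\|F\|_{(s)}+\|F\|_\infty\lesssim t^s$ and $\|\kappa\|_2\simeq1$. By van der Corput's lemma, $\|\kappa\|_\infty\lesssim t^{-1/2}$. Since $\|\kappa\|_2^2\le2\|\kappa\|_\infty\|\kappa\|_{\ell^{1,\infty}}$, we get $B\gtrsim t^{1/2}$.

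(b). Let $N\ge2$ and $\ell(z)=N$. Label the successors of each vertex by the $q$-th roots of unity. For $0\le m<N$, let $r_m(\omega)$ be the label of $\omega_m$ if $\omega\in\Omega_z$, and $0$ otherwise. Then $D_mr_m=r_m$. On $\Omega_z$ with normalized measure, the $r_m$ are independent and unimodular, with mean zero.

Let $f$ be supported at level $0$, with $f_0=\sum_{m<N}r_m$. Then $\|f\|_1\le N^{1/2}\mu(z)$. By \eqref{eq:factor}, for every integer $t\ge0$,
\[
(T_\kappa f)_{-t}=\sum_{m=0}^{N-1}\big(\kappa(t)-\kappa(t+2m+2)\big)r_m .
\]
Let $\sigma_t$ be the $\ell^2$ norm of these $N$ coefficients. The fourth moment of the sum on $\Omega_z$ is at most $3\sigma_t^4$. By the Paley--Zygmund inequality, its modulus is at least $\sigma_t/2$ on a fixed proportion of $\Omega_z$. Hence
\[
\#\{t\ge0:\sigma_t>\tau\}\lesssim BN^{1/2}/\tau\qquad\text{for all }\tau>0 .
\]
By this bound and Lemma \ref{lem:transfer}, each parity class contains some $t\in[0,N)$ with $\sigma_t\lesssim BN^{-1/2}$ and $|\kappa(t)|\lesssim B/N$. Every $j\in(N,2N]$ with the parity of $t$ has the form $t+2m+2$ with $0\le m<N$. Therefore
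\[
\sum_{N<j\le2N}|\kappa(j)|^2\lesssim B^2/N .
\]
Summing over dyadic $N$, and using $\|\kappa\|_\infty\le B$ for $|j|\le2$, we obtain
\[
\int_{-\pi}^\pi|\wh\kappa(\xi+\delta)-\wh\kappa(\xi)|^2\,d\xi\lesssim\sum_j\min\{1,j^2\delta^2\}|\kappa(j)|^2\lesssim B^2|\delta| .
\]
This estimate is invariant under dilations: it also holds for $\wh\kappa(\tau\,\cdot)$ and $\wh\kappa(\pi-\tau\,\cdot)$, uniformly in $0<\tau\le1$. These functions are bounded by $B$. So for $s<1/2$ their $L^2_s$ norms on any fixed compact subinterval of $(0,\pi)$ are $\lesssim_sB$.

Finally, let $\Phi_t(x)=t^{-1/2}\arccos(1-tx)$ for $0<t\le1$. These maps are diffeomorphisms from $[3/4,5/4]$ into $[1,3]$, with uniform bounds. Moreover $F(tx)=\wh\kappa(t^{1/2}\Phi_t(x))$ and $F(2-tx)=\wh\kappa(\pi-t^{1/2}\Phi_t(x))$. Hence $\|F\|_{(s)}\lesssim_sB$.

(c). Define $F$ on $[0,2]$ by
\[
F(1-\cos\xi)=\wh\kappa(\xi)=\sum_{j\ge1}\frac{(-1)^j\cos((2j+1)\xi)}{(2j+1)\log(2j+1)},
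\]
and extend it by constants. The series $S(x)=\sum_{n\ge2}\sin(nx)/(n\log n)$ converges uniformly \cite[Chapter V, Theorem 1.3]{Z}, and $2\wh\kappa(\xi)=S(\xi+\pi/2)-S(\xi-\pi/2)$. So $F$ is continuous. Also $\sum_j|j||\kappa(j)|^2<\infty$. Since the homogeneous Sobolev seminorm of order $1/2$ is dilation invariant, the change of variables in (b) gives $\|F\|_{(1/2)}<\infty$.

On $\TT_q$, normalize $\ell(y)=0$ and $\mu(y)=1$, so that $\mu_m=q^m$. For $1\le m\le j$, formula \eqref{eq:shell} shows that $T_\kappa e_y=q^{-m}c(j)$ on $\{2m-j\}\times\Gamma_m$, where
\[
c(j)=\sum_{i\ge0}q^{-i}\partial\kappa(j+2i).
\]
For odd $j\ge3$ this series is alternating, with ratios of modulus at most $1/q$. So $|c(j)|\simeq1/(j\log j)$.

Let $J$ be large and $\lambda=q^{-2J}$. For each odd $j\in[2J,2^J]$, let $m$ be the largest integer with $q^{-m}|c(j)|>\lambda$. Then $1\le m\le2J\le j$. The set $\{2m-j\}\times\Gamma_m$ has measure $(1-1/q)q^m\gtrsim_q|c(j)|/\lambda$, and these sets are disjoint for different $j$. Therefore
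\[
\lambda\,\mu\{|T_\kappa e_y|>\lambda\}\gtrsim_q\sum_{\substack{2J\le j\le2^J\\ j\text{ odd}}}\frac1{j\log j},
\]
which tends to infinity with $J$.
\end{proof}

\section{Hardy-space bounds}\label{sec:Hardy}

An \emph{atom} is a function $b=a-(\int a\,d\mu)\chr_{\wh Q}/\mu(\wh Q)$, where $Q\in\Ch(\wh Q)$, $a$ vanishes off $Q$, and $\|a\|_\infty\le1/\mu(Q)$. The space $H^1(\Tree)$ of \cite{CMV} consists of the $\ell^1$ combinations of atoms, with the usual infimum norm. It embeds continuously in $L^1(\Tree)$. If $f$ has mean zero and vanishes off an admissible set $R$, then splitting $f$ over the children of $R$ shows that
\begin{equation}\label{eq:H1norm}
\|f\|_{H^1}\le\mu(R)\|f\|_\infty .
\end{equation}

\subsection{Sufficiency}

\begin{prp}\label{prp:Hsuff}
If $s>1/2+\vartheta(\Tree)$, then \eqref{eq:Hardy} holds.
\end{prp}
\begin{proof}
Assume $\|F\|_{s,\sloc}=1$, and fix $\gamma$ with $\vartheta(\Tree)<\gamma<s-1/2$. Constants may now depend on $s$, $\gamma$ and the tree. For any function as in Lemma \ref{lem:dyadic}, Lemma \ref{lem:L1}(iii) with $h=2^k$ and $L=2^{l+1}$ gives
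\begin{equation}\label{eq:L1kl}
\|T_{k,l}\|_{1\to1}\lesssim2^{l\gamma}\|\kappa_{k,l}\|_1 .
\end{equation}
We treat the two terms of \eqref{eq:ends} separately.

For $F_0$ we have $\sup_kM_k(F_0)\lesssim1$, so $A_l\lesssim2^{-l(s-1/2)}$. Let $b\ne0$ be an atom, and apply Lemma \ref{lem:ranges}. By \eqref{eq:L2}, $\|S^-a\|_1\le\mu(Q^*)^{1/2}\|S^-a\|_2\lesssim A_l$. Using \eqref{eq:L1kl} for $k\in K^0$, we get
\[
\Big\|\sum_{k\in K}T_{k,l}b\Big\|_1\lesssim(l+1)2^{l\gamma}A_l .
\]
The right-hand side is summable in $l$, so $\|F_0(\opL)b\|_1\lesssim1$ by Fatou's lemma. By Theorem \ref{thm:weak}, $F_0(\opL)$ may be applied term by term to an atomic decomposition. Hence it maps $H^1(\Tree)$ boundedly into $L^1(\Tree)$.

It now suffices to show that $F_2(\opL)$ is bounded on $L^1(\Tree)$. The operator $\zeta(\opL)$ is bounded on $L^1(\Tree)$ by \eqref{eq:kernel}, because the corresponding sequence $\kappa$ decays rapidly. Let $G=F_2-F_2(0)\zeta$. Since $\|F\|_{s,\sloc}$ controls $F$ on a neighbourhood of $[1/2,2]$, the function $G$ agrees on $[0,\infty)$ with a function of $L^2_s$ norm $\lesssim1$, and $G(0)=0$. Fix $0<\delta<\min\{1,s-1/2\}$. H\"older continuity gives $|G(x)|\lesssim x^\delta$. A dilation by $t$ multiplies the homogeneous Sobolev seminorm of order $s$ by $t^{s-1/2}$. Therefore $M_k(G)\lesssim4^{-k\delta}$. By \eqref{eq:kappakl}, \eqref{eq:l1l2} and \eqref{eq:L1kl}, the decomposition of $G(\opL)$ satisfies $\sum_{k,l}\|T_{k,l}\|_{1\to1}\lesssim1$.
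\end{proof}

\subsection{Necessity}

\begin{prp}\label{prp:Hnec}
If \eqref{eq:Hardy} holds for some $s>1/2$, then $\beta(y,h,L)\lesssim L^{s-1/2}$, uniformly in $y$, $h$ and $L$.
\end{prp}
\begin{proof}
Each step of length $h$ is contained in a step of length $h_0h$, so $\beta(y,h,L)\le h_0\,\beta(y,h_0h,L)$. We may therefore assume that $h$ exceeds a large constant. We use the notation of Section \ref{ss:kernel}.

Let $\psi=h^{-1}(\chr_{(-20h,-10h]}-\chr_{(-30h,-20h]})$ and $f=\psi\otimes u_0$. This is a mean-zero function on $R_{10h,30h}(y)$, and $\|f\|_{H^1}\le20$ by \eqref{eq:H1norm}.

Take an even nonnegative $\varphi\in C_c^\infty(-4,4)$ equal to $1$ on $[-3,3]$, and let $\varphi_h(j)=h^{-1}\varphi(j/h)$. Let $\tilde\varphi_h$ be the sequence with Fourier series $\wh{\varphi_h}(\xi)\,\zeta(1-\cos\xi)$. By Poisson summation, $\wh{\varphi_h}$ and its derivatives decay rapidly in $h$ for $\pi/3\le|\xi|\le\pi$. So $\|\tilde\varphi_h-\varphi_h\|_1\lesssim h^{-3}$. For independent random signs $\epsilon_i$, set
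\[
\kappa=\sum_{i=1}^{18L}\epsilon_i\big(\tilde\varphi_h(\cdot-ih)+\tilde\varphi_h(\cdot+ih)\big).
\]
Let $F$ be the corresponding multiplier, extended by zero outside $[0,2]$. It vanishes on $[3/2,\infty)$.

We first check that, for every choice of signs,
\begin{equation}\label{eq:Fnorm}
\|F\|_{s,\sloc}\lesssim L^{s+1/2}.
\end{equation}
By a change of variables as in the proof of Theorem \ref{thm:sharp}(b), it is enough to bound $\wh\kappa(\tau\,\cdot)$ in $L^2_s([1,3])$ for $0<\tau\le1$. With $R=\tau h$, we have
\[
\wh\kappa(\tau\xi)=\wh{\varphi_h}(\tau\xi)\,\zeta(1-\cos(\tau\xi))\,P(R\xi),\qquad P(\xi)=2\sum_{i=1}^{18L}\epsilon_i\cos(i\xi).
\]
On $[1,3]$, every derivative of the product of the first two factors is $O((1+R)^{-M})$ for all $M$. If $RL\le1$, every derivative of $P(R\,\cdot)$ is $O(L)$, and $L\le L^{s+1/2}$. If $RL>1$, Parseval's identity for integer orders and interpolation give
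\[
\|P(R\,\cdot)\|_{L^2_s([1,3])}\lesssim(RL)^sL^{1/2}(1+R^{-1/2})\lesssim(1+R)^sL^{s+1/2}.
\]
This proves \eqref{eq:Fnorm}.

We now bound $T_\kappa f=W((\kappa*\psi)\otimes u_0)$ from below. Let $w=\varphi_h*\psi$. For $j\ge-16h$,
\[
\partial w(j)=h^{-1}\big(\varphi_h(j+10h)+\varphi_h(j+10h+1)\big).
\]
So $\partial w$ is nonnegative for $j\ge-16h$, at least $h^{-2}$ for $-13h\le j\le-7h$, and zero for $j\ge0$. Let $-Lh<n\le0$ and $1\le m_0\le(L+1)h$. There is $i\in[1,18L]$ with $-13h\le2m_0-n-ih<-12h$. By \eqref{eq:shell}, the coefficient of $\epsilon_i$ in the value of $(T_\kappa f)_n$ on $\Gamma_{m_0}$ is
\[
\sum_{m\ge m_0}\frac{\partial w(2m-n-ih)}{\mu_m}+O\Big(\frac1{h^3\mu_{m_0}}\Big).
\]
For $h$ large, its modulus is at least $\frac12h^{-2}\sum_{m=m_0}^{m_0+2h}\mu_m^{-1}$. The expected modulus of a sum with random signs is at least the modulus of any one coefficient. Therefore
\[
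\mathbb{E}\,\|T_\kappa f\|_1\ge\frac{L}{2h}\sum_{m_0=1}^{(L+1)h}\ \sum_{m=m_0}^{m_0+2h}\frac{\mu_{m_0}-\mu_{m_0-1}}{\mu_m}.
\]
For $0\le r<L$ and $(r+1)h<m\le(r+2)h$, the terms with $rh<m_0\le m$ add up to $1-\mu_{rh}/\mu_m\ge1-\mu_{rh}/\mu_{(r+1)h}$. Hence $\mathbb{E}\,\|T_\kappa f\|_1\ge\frac12L\,\beta(y,h,L)$. Comparing this with \eqref{eq:Hardy} and \eqref{eq:Fnorm} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hardy}]
The first assertion follows from Propositions \ref{prp:Hsuff} and \ref{prp:Hnec}.

For the second, take $Z\subseteq\ZZ$. Consider the flow tree in which the vertices with level in $Z$ have two successors of equal mass, and all other vertices have one. Then $\beta(y,h,L)$ is comparable to the number of indices $0\le i<L$ such that $(\ell(y)+ih,\ell(y)+(i+1)h]$ meets $Z$. The choices $Z=\emptyset$ and $Z=\ZZ$ give $\vartheta=0$ and $\vartheta=1$.

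For $0<\gamma<1$, let $b=2^{1/\gamma}>2$. Let $Z$ consist of the integer parts of the sums $\sum_{i\in S}b^i$, where $S\subseteq\NN$ is finite. Two such sums whose highest differing digit is $i$ are at distance $\simeq_\gamma b^i$. So the part of $Z$ in an interval of length $Lh$ meets $O_\gamma(L^\gamma)$ consecutive intervals of length $h$, while $\#(Z\cap[0,b^n])\gtrsim_\gamma2^n$. Thus $\vartheta=\gamma$.
\end{proof}

\begin{rem}
The trees just constructed are locally doubling. So the intermediate thresholds already occur in the setting of \cite{LSTV,MSTV}. On all of them the weak-type threshold is $1/2$, by Theorems \ref{thm:weak} and \ref{thm:sharp}.
\end{rem}

\end{document}
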